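\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Knap}{\textsc{\#Knapsack}}

\title{A Simpler FPTAS for \#Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \Knap\ problem there are $n$ items with non-negative integer weights, and we want to know how many sets of items fit within a capacity $C$. In the integer version, item $i$ may be used up to $u_i\le U$ times. Gawrychowski, Markin and Weimann [ICALP 2018] gave a deterministic FPTAS for \Knap\ with $O(n^{2.5}\eps^{-1.5}\log(n\eps^{-1})\log(n\eps))$ time and $O(n^{1.5}\eps^{-1.5})$ space, and extended it to the integer version.

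We give a short, self-contained proof of both results. It needs one inequality about rounding a multiset and two geometric series. The space bounds are unchanged, and the factor $\log(n\eps)$ disappears from both running times.
\end{abstract}

\section{Introduction}

An instance of \Knap\ consists of non-negative integer weights $w_1,\ldots,w_n$ and an integer capacity $C$. The task is to find the number $Z$ of vectors $x\in\{0,1\}^n$ with $\sum_i w_ix_i\le C$. Computing $Z$ exactly is \#P-hard. A fully polynomial-time approximation scheme (FPTAS) estimates it deterministically, with relative error $\eps$, in time $\mathrm{poly}(n,1/\eps)$.

\paragraph{Earlier work on counting knapsack solutions.}
Randomized schemes came first. Morris and Sinclair~\cite{MS} used a Markov chain, and Dyer~\cite{Dyer} reached $\tilde O(n^{2.5}+n^2\eps^{-2})$ time by rounding and sampling. The randomized bound has since become subquadratic in $n$~\cite{FJ}, and recently almost linear in $n+\eps^{-1}$~\cite{CMMZ}.

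The first deterministic schemes~\cite{GKMSVV,SVV} insert the items one at a time into a compressed table and take $\tilde O(n^3\eps^{-1})$ time; see also~\cite{RT}. Gawrychowski, Markin and Weimann~\cite{GMW} do this only inside small blocks of items, and combine the blocks along a balanced tree. Their algorithm takes $O(n^{2.5}\eps^{-1.5}\log(n\eps^{-1})\log(n\eps))$ time and $O(n^{1.5}\eps^{-1.5})$ space. Jin, Park and Saha~\cite{JPS} reduced the time to $\tilde O(n^{2.4}\eps^{-1.4})$ by adding a balancing argument, based on concentration inequalities, to the framework of~\cite{GMW}.

\paragraph{Earlier work on counting integer knapsack solutions.}
Here $x_i$ ranges over $\{0,1,\ldots,u_i\}$ for given positive integers $u_i$, and we write $U=\max_i u_i$. Dyer~\cite{Dyer} gave a randomized scheme and Gopalan et al.~\cite{GKMSVV} a deterministic one, which Halman~\cite{Halman} improved. The bounds of~\cite{GMW} are $O(n^{2.5}\eps^{-1.5}\log(n\eps^{-1}\log U)\log(n\eps)\log^2U)$ time and $O(n^{1.5}\eps^{-1.5}\log U)$ space.

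\paragraph{Our results.}
We reprove the two theorems of~\cite{GMW}, each with one logarithmic factor fewer. As in~\cite{GMW,JPS}, an arithmetic operation on weights or counts takes constant time, and space is measured in stored numbers. Throughout, $0<\eps\le1$, logarithms are binary, and a logarithm inside $O(\cdot)$ is read as at least $1$. Our estimates lie between $(1-\eps)Z$ and $Z$.

\begin{theorem}\label{thm:main}
\Knap\ has a deterministic FPTAS that uses $O(n^{2.5}\eps^{-1.5}\log(n\eps^{-1}))$ time and $O(n^{1.5}\eps^{-1.5})$ space.
\end{theorem}

\begin{theorem}\label{thm:integer}
The integer version of \Knap\ has a deterministic FPTAS that uses $O(n^{2.5}\eps^{-1.5}\log(n\eps^{-1}\log U)\log^2U)$ time and $O(n^{1.5}\eps^{-1.5}\log U)$ space.
\end{theorem}

The plan of the algorithm, blocks followed by a balanced tree, is that of~\cite{GMW}. So are the two data structures, a heap and (for the integer version) a search tree of residues. Keeping only geometrically spaced ranks goes back to~\cite{GKMSVV,SVV} and to the approximation sets of~\cite{HKMOS}. The proof becomes simpler through three changes.

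First, no intermediate table is compared with its exact counterpart. In~\cite{GMW} every table carries its own approximation guarantee. This calls for four closure rules, a separate FPTAS for the blocks, and a recurrence for the error. We use a hybrid argument that follows a single number: the answer we would get by finishing the computation exactly. Combining two tables does not change this number, so only rounding needs an analysis.

Second, the multiplicities in a rounded table are fixed in advance, so rounding is just selection of the elements of given ranks. In the integer version, one division and one order-statistic query per rank replace the procedure \textsc{InsertAndSparsify} of~\cite{GMW} and its four kinds of tree queries.

Third, all parameters come from one integer $K$, and the rounding error grows by a factor of $3/2$ per level of the tree, where~\cite{GMW} has $\sqrt2$. Both the errors and the costs then form convergent series, which saves the logarithm. The range $\eps<1/n$ needs no separate treatment.

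Section~\ref{sec:round} defines rounding. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main}, and Section~\ref{sec:integer} adds the one lemma needed for Theorem~\ref{thm:integer}.

\section{Rounding of a Multiset}\label{sec:round}

All multisets are finite, non-empty, and consist of non-negative integers. Elements are always counted with multiplicity. The \emph{sum} $A+B$ is the multiset of all $|A|\cdot|B|$ values $a+b$ with $a\in A$ and $b\in B$. This operation is associative and commutative, with neutral element $\{0\}$. Let $N(A)$ be the number of elements of $A$ that are at most $C$. With $A_i=\{0,w_i\}$ we have
\[
Z=N(A_1+\cdots+A_n).
\]
We store a multiset as a list of (value, multiplicity) pairs sorted by value, in which values may repeat. Its \emph{length} is the number of pairs.

\begin{definition}[rounding]
For $0<\delta\le1$, let $r_0=0$ and $r_{k+1}=\lfloor(1+\delta)r_k\rfloor+1$. If $A$ has elements $a_1\le a_2\le\cdots\le a_{|A|}$, its \emph{rounding} $[A]_\delta$ is the multiset given by the pairs
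\[
(a_{r_k},\ r_k-r_{k-1})\qquad\text{for all $k\ge1$ with $r_k\le|A|$}.
\]
\end{definition}

Since $r_1=1$ and the multiplicities telescope, $[A]_\delta$ has between $1$ and $|A|$ elements.

\begin{lemma}[rounding one summand]\label{lem:round}
The length of $[A]_\delta$ is at most $1+\delta^{-1}\log|A|$, and for every multiset $R$,
\[
(1-\delta)\,N(A+R)\ \le\ N([A]_\delta+R)\ \le\ N(A+R).
\]
\end{lemma}

\begin{proof}
We have $r_{k+1}>(1+\delta)r_k\ge2^\delta r_k$, so $r_k\ge2^{\delta(k-1)}$ for $k\ge1$. This bounds the length.

Fix $y\in R$. Suppose that $t$ elements of $A$ are at most $C-y$, and choose $k$ with $r_k\le t<r_{k+1}$. Since $a_r\le C-y$ exactly when $r\le t$, the multiset $[A]_\delta$ has exactly $r_k$ such elements. From $t\le r_{k+1}-1\le(1+\delta)r_k$ we get $(1-\delta)t\le r_k\le t$. Now sum over all $y\in R$.
\end{proof}

A sum can be rounded without being written down.

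\begin{lemma}[scanning a sum]\label{lem:scan}
If $A$ and $B$ have lengths $s$ and $t$, then $N(A+B)$ can be computed in $O(st\log(2t))$ time and $O(s+t)$ space. The same holds for $[A+B]_\delta$, with $O(1)$ extra time and space per output pair.
\end{lemma}

\begin{proof}
Each pair $(b,\nu)$ of $B$ gives a sorted sequence of pairs $(a+b,\mu\nu)$, where $(a,\mu)$ runs over $A$. Merge these $t$ sequences with a heap that holds one pointer into each. This produces $A+B$ in sorted order, one pair at a time, and we keep only the running total of the multiplicities. The total over the values up to $C$ is $N(A+B)$. The element of rank $r_k$ is the first value at which the total is at least $r_k$.
\end{proof}

\section{The Algorithm for \#Knapsack}\label{sec:alg}

\paragraph{The algorithm.}
Let $K=\lceil3\sqrt{n/\eps}\,\rceil$, and split the items into $\lceil n/K\rceil$ blocks of at most $K$ items each.
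\begin{enumerate}
\item For each block, start from $B=\{0\}$ and set $B\gets[B+A_i]_{1/K^2}$ for each item $i$ of the block. This leaves one multiset per block.
\item For $j=0,1,2,\ldots$, as long as more than one multiset is left, perform \emph{pass $j$}: round every multiset with $\delta_j=(3/2)^j/K$, and then add the multisets in pairs. An unmatched multiset is paired with $\{0\}$.
\item Return $N(B)$, where $B$ is the remaining multiset.
\end{enumerate}
A sum is stored as its two summands until it is rounded or counted, which is done by Lemma~\ref{lem:scan}.

Pass $j$ starts with $m_j=\lceil n/(2^jK)\rceil$ multisets, each built from at most $2^jK$ items. It takes place only if $2^jK<n$. As $n\le K^2$, every pass therefore satisfies
\begin{equation}\label{eq:m}
m_j\le\frac{2n}{2^jK},\qquad 2^j<K,\qquad \delta_j<1.
\end{equation}

\paragraph{Correctness.}
At any moment, let $S$ be the sum of all current multisets, including the $A_i$ that have not been used yet. At the start $N(S)=Z$, and at the end $N(S)$ is the output. Introducing $\{0\}$ or adding two multisets does not change $S$. Rounding a multiset with parameter $\delta$ does not increase $N(S)$, and decreases it by at most $\delta N(S)\le\delta Z$. This is Lemma~\ref{lem:round}, with $R$ the sum of the other multisets. By~\eqref{eq:m}, the parameters of all roundings add up to
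\[
\frac{n}{K^2}+\sum_j m_j\delta_j\ \le\ \frac{n}{K^2}+\frac{2n}{K^2}\sum_{j\ge0}\Bigl(\frac34\Bigr)^j\ =\ \frac{9n}{K^2}\ \le\ \eps .
\]
Hence the output lies between $(1-\eps)Z$ and $Z$.

\paragraph{Time complexity.}
Let $\ell=\max_i\log|A_i|$. Here $\ell=1$; we keep it in the formulas for use in Section~\ref{sec:integer}. A multiset built from $t$ items has at most $2^{t\ell}$ elements. By Lemma~\ref{lem:round}, the roundings in Step~1 have length at most $2K^3\ell$, and those in pass $j$ have length at most
\[
1+2^jK\ell/\delta_j\ \le\ s_j:=2K^2\ell\,(4/3)^j .
\]
Since $A_i$ has length $2$, Step~1 takes $O(K^3)$ time per item.

The roundings of pass $0$ scan the result of each block once, in $O(nK^2\ell)$ time altogether. All remaining work consists of scanning each sum formed in Step~2 once, either in the next pass or in Step~3. (If there is only one block, Step~3 just scans its result.) By~\eqref{eq:m} we have $s_j\le2K^3\ell$, so by Lemma~\ref{lem:scan} a sum formed in pass $j$ costs $O(s_j^2\log(K\ell))$. Moreover,
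\[
\sum_j m_js_j^2\ \le\ 8nK^3\ell^2\sum_{j\ge0}\Bigl(\frac89\Bigr)^j\ =\ 72\,nK^3\ell^2 .
\]
Thus Steps 2 and 3 take $O(nK^3\ell^2\log(K\ell))$ time.

\paragraph{Space complexity.}
We process the blocks one after another, in $O(K^3\ell)$ working space. If there is more than one block, we apply the rounding of pass $0$ to each block as soon as it is finished. The lists produced by the roundings of pass $j$ have total length at most $m_js_j\le4nK\ell\le4K^3\ell$, and we never hold the lists of more than two passes. So the space is $O(K^3\ell)$.

\medskip
With $\ell=1$ and $K=\Theta(\sqrt{n/\eps})$, these bounds prove Theorem~\ref{thm:main}.\qed

\section{The Algorithm for Integer \#Knapsack}\label{sec:integer}

We run the same algorithm with $A_i=\{0,w_i,2w_i,\ldots,u_iw_i\}$, represented by $w_i$ and $u_i$. Again $Z=N(A_1+\cdots+A_n)$, and now $\ell=\log(U+1)$. Section~\ref{sec:alg} used the form of $A_i$ only to compute $[B+A_i]_{1/K^2}$ in Step~1. The next lemma does this for an arithmetic progression.

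\begin{lemma}[adding a progression]\label{lem:prog}
Let $A=\{0,w,\ldots,uw\}$. If $B$ and $[B+A]_\delta$ have length at most $s$, then $[B+A]_\delta$ can be computed in $O(s\log s)$ time and $O(s)$ space.
\end{lemma}

\begin{proof}
If $w=0$, then $A$ is a single pair and Lemma~\ref{lem:scan} applies. Otherwise, say that the integer $qw+c$ with $0\le c<w$ lies in \emph{row} $q$ and \emph{column} $c$. Integers are ordered by row and then by column. A pair $(b,\mu)$ of $B$ contributes $\mu$ elements of $B+A$ to each of the rows $\lfloor b/w\rfloor,\ldots,\lfloor b/w\rfloor+u$, always in column $b\bmod w$.

We sweep the rows in order and maintain the (possibly empty) multiset $T$ of the columns of the elements in the current row. We keep $T$ in a balanced search tree whose nodes store the total multiplicity of their subtrees. An update, or a query for the $t$-th smallest element $T[t]$, then takes $O(\log s)$ time~\cite[Chapter~14]{CLRS}. The pair $(b,\mu)$ causes one insertion, at row $\lfloor b/w\rfloor$, and one deletion, $u+1$ rows later. We sort these $O(s)$ updates by row and visit only the rows in which they occur.

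Let $q<q'$ be consecutive such rows. Suppose that the updates of row $q$ have been made, and that $h$ elements of $B+A$ lie in earlier rows. Each of the rows $q,\ldots,q'-1$ has column multiset $T$. So for $0\le d<q'-q$ and $1\le t\le|T|$,
\[
\text{the element of rank }\ h+d\,|T|+t\ \text{ is }\ (q+d)\,w+T[t].
\]
For each rank $r_k$ with $h<r_k\le h+(q'-q)|T|$, we thus find its element with one division and one query. We then add $(q'-q)|T|$ to $h$ and move to row $q'$. In total there are $O(s)$ updates and at most $s$ queries.
\end{proof}

\paragraph{Time and space complexity.}
By Lemma~\ref{lem:prog} with $s=2K^3\ell$, Step~1 takes $O(nK^3\ell\log(K\ell))$ time and $O(K^3\ell)$ working space. The rest of Section~\ref{sec:alg} applies as written. The algorithm therefore uses $O(nK^3\ell^2\log(K\ell))$ time and $O(K^3\ell)$ space, which proves Theorem~\ref{thm:integer}.\qed

\end{document}
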